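\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\renewcommand\a{\alpha}
\newcommand\s{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\BA{\mathbf A}
\newcommand\BQ{\mathbf Q}
\newcommand\BZ{\mathbf Z}
\newcommand\BN{\mathbf N}
\newcommand\bB{\mathbf B}
\newcommand\BU{\mathbf U}
\newcommand\Um{\mathbf U^-}
\newcommand\AU{{}_{\mathbf A}\mathbf U^-}
\newcommand\CB{\mathcal B}
\newcommand\SL{\mathscr L}
\newcommand\te{\tilde e}
\newcommand\tf{\tilde f}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\ul{\underline}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\weit{\operatorname{wt}}
\newcommand\lp{\langle}
\newcommand\rp{\rangle}
\newcommand\isom{\xrightarrow{\ \sim\ }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\para#1{\par\medskip\textbf{#1}\ \addtocounter{thm}{1}}
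\def\remark#1{\par\medskip\noindent\textbf{Remark #1}\ \addtocounter{thm}{1}}

\begin{document}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\parindent=20pt

\title[Canonical bases and diagram automorphisms]
{A direct construction of canonical bases, \\ and diagram automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be an admissible automorphism of a Cartan datum $X$, and let $\ul X$
be the induced Cartan datum. Starting from the canonical basis $\bB$ for a
symmetric $X$, Ma, Shoji and Zhou obtained the canonical basis $\ul\bB$ for
$\ul X$ and a bijection $\bB^{\s} \to \ul\bB$, up to sign if $\s$ has even order.
We give a short proof of their theorem, with no ambiguity of sign and no
hypothesis on $X$. The canonical basis of any type is constructed by one
induction on the weight, which compares left and right multiplication by the
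generators. The commutation rule behind this induction also gives the bijection.
We use neither geometry, nor the grand loop argument, nor reduction modulo a prime.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Let $\BU_q^-$ be the negative half of the quantized enveloping algebra of a
Cartan datum $X$. An admissible diagram automorphism $\s$ of $X$ determines a
second Cartan datum $\ul X$, and hence a second algebra $\ul\BU_q^-$.
Both algebras have canonical bases, $\bB$ and $\ul\bB$, and the set $\bB^{\s}$
of fixed points is in natural bijection with $\ul\bB$.
For symmetric $X$ this is due to Lusztig [L1], [L2, Chap.~14, 19], whose proof
uses perverse sheaves with an automorphism, and crystals to fix the signs.
The known algebraic construction of the bases in all types is Kashiwara's [K1].
It rests on the grand loop, a simultaneous induction on a long list of
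statements about $\BU_q^-$, the integrable highest weight modules and their
tensor products. A treatment through KLR algebras is given in [M].

Ma, Shoji and Zhou [MSZ, Thm.~4.27] gave a more elementary proof, taking for
granted the basis $\bB$ in the symmetric case. They factor $\s$ into automorphisms
of prime power order. For each factor they identify the reduction of the folded
algebra modulo $p$ with a subquotient of the unfolded one, which requires a
verification of the Serre relations and a character formula in characteristic $p$.
Then they lift a basis back to characteristic zero. If the order of $\s$ is even,
this gives $\ul\bB$ only up to sign. For $X$ of finite type, the sign was later
fixed by elementary means in [SZ].

In this paper we prove the theorem for every $X$ and every order of $\s$,
including the signs (Theorem 4.5). The existence of $\bB$ is not assumed,
since we construct the canonical basis directly in all types (Theorem 3.9).
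From the literature we need only the standard bilinear form on $\BU_q^-$ and the
commutation formulas for divided powers in $\BU_q(\mathfrak{sl}_2)$.
The statements are known by the works cited above. What is new is the proof.

The idea is as follows. Suppose that the basis is known in weights of smaller
height than $\nu$. For each $i$, a triangular correction produces a
bar-invariant, almost orthonormal basis $C_i$ of the weight $\nu$ part of
$f_i\BU_q^-$. The whole difficulty is to show that the various $C_i$ fit together.
We do not compare $C_i$ with $C_j$. We compare it with the mirror image $C_k^*$ of
$C_k$, which is a basis of the weight $\nu$ part of $\BU_q^-f_k$. This is easy,
because the left and right Kashiwara operators commute if $i \ne k$, and obey an
explicit rank one rule if $i = k$. It turns out that $C_i \cup C_k^*$ is almost
orthonormal, and that every element of $C_i$ lies in some $C_k^*$. Hence the union
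of all the $C_i$ is almost orthonormal, and it is the required basis.
The same commutation rule determines $\bB$ as a set with Kashiwara operators,
and it passes to $\bB^{\s}$. This gives the bijection.

Several ingredients come from earlier work. The triangular correction
(Lemma 3.2) is standard; compare [K1, \S 7], [L2, 14.3] and [MSZ, 4.20].
The device of comparing two lifts inside a left ideal $\BU_q^-f_k$ is taken from
Kashiwara's construction of global bases [K1, \S 7], where it is applied after the
crystal bases have been obtained by the grand loop. Lemma 2.3 is a variant of a
lemma in [K1, \S 6], and Proposition 2.5 is a rank one form of the tensor product
rule ([K1], [L2, Chap.~17]). The commutation rule (3.4.1) restates the known
relation between the two crystal structures on $B(\infty)$, found in [K2], [KS],
and put in symmetric form in [TW, Prop.~1.4]. The function $J_i$ is the
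``jump'' of [LV]. Lemma 4.4 is a version of the characterization of $B(\infty)$
in [KS] and [TW], which was applied to folding in [M, \S 10]. Those papers use the
rule to recognize a crystal whose existence is known. Here it is used to prove
existence. We give proofs of all these ingredients in the form needed.

\section{Preliminaries}

\para{1.1.}
Let $X = (I, (\ ,\ ))$ be a Cartan datum with simple roots $\a_i$ $(i \in I)$.
Thus $(\a_i,\a_i) \in 2\BZ_{>0}$, and
$a_{ij} = 2(\a_i,\a_j)/(\a_i,\a_i) \in \BZ_{\le 0}$ for $i \ne j$.
Put $Q = \bigoplus_i \BZ\a_i$ and $Q_- = -\sum_i \BN\a_i$. For $\nu \in Q$ put
$\lp h_i,\nu\rp = 2(\a_i,\nu)/(\a_i,\a_i)$. The height of
$\nu = -\sum n_i\a_i \in Q_-$ is $|\nu| = \sum n_i$.
We write $q_i = q^{(\a_i,\a_i)/2}$, $[n]_i = (q_i^n - q_i^{-n})/(q_i - q_i\iv)$,
and $\BA = \BZ[q,q\iv]$.

The algebra $\Um = \BU_q^-$ is generated over $\BQ(q)$ by $f_i$ $(i \in I)$,
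subject to the Serre relations
\[
\sum_{s+t = 1-a_{ij}}(-1)^sf_i^{(s)}f_jf_i^{(t)} = 0 \quad (i \ne j),
\qquad\text{where } f_i^{(s)} = \frac{f_i^s}{[1]_i\cdots [s]_i}.
\]
It is graded by $Q_-$, with $\weit f_i = -\a_i$, and its weight spaces have
finite dimension. The $f_i^{(s)}$ generate an $\BA$-subalgebra $\AU$.
For a graded subspace $Z$ we write $Z_{\nu}$ for its part of weight $\nu$, and
${}_{\BA}Z = Z \cap \AU$.
The bar involution is the ring automorphism which fixes each $f_i$ and inverts $q$.
The $\BQ(q)$-linear anti-automorphism which fixes each $f_i$ is written
$x \mapsto x^*$. These two involutions commute and preserve $\AU$.
For an operator $T$ we put $T^* = * \circ T \circ *$.

\para{1.2.}
There are linear maps ${}_ir$ and $r_i = ({}_ir)^*$ on $\Um$ such that
${}_ir(f_j) = \delta_{ij}$ and, for homogeneous $x$,
\begin{equation*}
\tag{1.2.1}
{}_ir(xy) = {}_ir(x)y + q^{(\weit x,\a_i)}x\,{}_ir(y).
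\end{equation*}
There is a non-degenerate, $*$-invariant, symmetric bilinear form on $\Um$, for
which distinct weight spaces are orthogonal, $(1,1) = 1$, and
\begin{equation*}
\tag{1.2.2}
(f_ix,y) = \frac{(x,{}_ir(y))}{1-q_i^2}, \qquad
(xf_i,y) = \frac{(x,r_i(y))}{1-q_i^2}.
\end{equation*}
For these facts see [L2, 1.2, 33.1], where $v = q\iv$.
Put $\Um[i] = \Ker{}_ir = (f_i\Um)^{\perp}$. By (1.2.1),
\begin{equation*}
\tag{1.2.3}
{}_ir(f_i^{(a)}x) = q_i^{1-a}f_i^{(a-1)}x \qquad (x \in \Um[i],\ a \ge 1).
\end{equation*}
Taking $x = 1$, we see that ${}_ir$ preserves $\AU$. Since $[n]_i$ $(n > 0)$ and
$1 - q_i^2$ are units in $\BZ((q))$, (1.2.2) gives $(\AU,\AU) \subset \BZ((q))$.
The next lemma is well known ([K1, \S 3], [L2, Chap.~16]).

\begin{lem} %% 1.3
Each $x \in \Um$ has a unique expression $x = \sum_{a \ge 0}f_i^{(a)}x_a$ with
$x_a \in \Um[i]$. If $x \in \AU$, then all $x_a \in \AU$. For $y,z \in \Um[i]$,
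\[
(f_i^{(a)}y, f_i^{(c)}z) = \delta_{ac}\,(y,z)\prod_{s=1}^a(1-q_i^{2s})\iv .
\]
\end{lem}

\begin{proof}
Choose $a$ with $({}_ir)^{a+1}x = 0$, and put $x_a = q_i^{a(a-1)/2}({}_ir)^ax$.
By (1.2.3), $({}_ir)^a$ kills $x - f_i^{(a)}x_a$, and the top coefficient of any
expression for $x$ is given by this formula. Induction on $a$ proves the first two
assertions. The last one follows from (1.2.2) and (1.2.3).
\end{proof}

\para{1.4.}
In the notation of the lemma, put $x_{[i;a]} = f_i^{(a)}x_a$, and define the
Kashiwara operators on $\Um$ by
\[
\tf_ix = \sum_{a \ge 0}f_i^{(a+1)}x_a, \qquad \te_ix = \sum_{a \ge 1}f_i^{(a-1)}x_a.
\]
For $x \ne 0$, let $\ve_i(x)$ be the largest $a$ with $x \in f_i^a\Um$, and put
$\ve_i^*(x) = \ve_i(x^*)$.
We have $\te_i\tf_i = 1$, and $\tf_i$ maps ${}_{\BA}(f_i^a\Um)$ bijectively onto
${}_{\BA}(f_i^{a+1}\Um)$. Lemma 1.3 also gives
\begin{align*}
\tag{1.4.1}
\tf_ix &\in [a+1]_i\iv f_ix + f_i^{a+2}\Um \qquad (x \in f_i^a\Um), \\
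\tag{1.4.2}
(\tf_ix,y) &= \sum_{a \ge 0}(1-q_i^{2a+2})\iv(x_{[i;a]},\te_iy) \qquad (x,y \in \Um).
\end{align*}

\para{1.5.}
Let $\BA_0$ be the ring of rational functions regular at $q = 0$. Between scalars,
$\equiv$ denotes congruence modulo $q\BA_0$. A subset $C$ of $\Um$ is
{\it almost orthonormal} if $(c,c') \equiv \delta_{cc'}$ for $c,c' \in C$.
For $C \subset \AU$ this means, by 1.2, that $(c,c') \in \delta_{cc'} + q\BZ[[q]]$.
Put
\[
\SL = \{x \in \Um \mid (x,x) \in \BA_0\}, \qquad \SL_{\mu} = \SL \cap \Um_{\mu}.
\]
For vectors we write $x \equiv y$ if $(x-y,x-y) \equiv 0$. These notions will be
used only inside subspaces already known to have an almost orthonormal basis.
There they have the following meaning.

\begin{lem} %% 1.6
Let $C$ be a finite almost orthonormal set, and $V$ its span.
\begin{enumerate}
\item
$C$ is linearly independent, and $\SL \cap V$ is its $\BA_0$-span. On $V$, the
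relation $\equiv$ is congruence modulo $q(\SL \cap V)$. The coefficient of
$c \in C$ in $x \in \SL \cap V$ is $\equiv (x,c)$.
\item
For any subspace $W$ of $V$, the orthogonal projection $V \to W$ exists and maps
$\SL \cap V$ into $\SL$. If $W$ is spanned by a subset of $C - \{c\}$, then the
projection of $c$ is $\equiv 0$.
\item
Assume that the elements of $C$ are bar-invariant. If $x$ is a bar-invariant
$\BA$-linear combination of $C$ with $(x,x) \equiv 1$, then $x \in \pm C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x = \sum_c \xi_cc$ with the $\xi_c$ not all zero, and let $m$ be their least
order at $q = 0$. Then $(x,x) \in q^{2m}(\lambda + q\BA_0)$, where $\lambda > 0$ is
a sum of squares of rational numbers. This gives (i), and shows that
$V = W \oplus (W^{\perp} \cap V)$. If $y \perp z$ in $V$, the leading terms of
$(y,y)$ and $(z,z)$ cannot cancel, so $y + z \in \SL$ implies $y \in \SL$.
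If $y$ is the projection of $c$ in (ii), then $(y,c') = (c,c') \equiv 0$ for
$c' \in C \cap W$, so $y \equiv 0$ by (i). In (iii), the coefficients of $x$ are
bar-invariant elements of $\BA \cap \BA_0 = \BZ[q]$. Hence they are integers, and
the sum of their squares is 1.
\end{proof}

\para{1.7.}
Put $\SL_{\BZ}(\infty) = \SL \cap \AU$. For a basis $\bB$ of $\Um$, put
$\bB_{i;a} = \{b \in \bB \mid \ve_i(b) = a\}$. Following [MSZ, 1.12], we call $\bB$
a {\it canonical basis} if it satisfies the conditions below.
\begin{enumerate}
\item[(C1)] It is a basis of $\AU$ over $\BA$, and of $\SL_{\BZ}(\infty)$ over $\BZ[q]$.
\item[(C2)] Its elements are bar-invariant.
\item[(C3)] It is almost orthonormal.
\item[(C4)] Its elements are homogeneous, and the one of weight $0$ is $1$.
\item[(C5)] $b - b_{[i;a]} \in q\SL_{\BZ}(\infty)$ for $b \in \bB_{i;a}$.
\item[(C6)] The only element lying in $\bB_{i;0}$ for all $i$ is $1$.
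\item[(C7)] For $b \in \bB_{i;0}$, the coset $f_i^{(a)}b + f_i^{a+1}\Um$ contains
exactly one element $\pi_{i;a}(b)$ of $\bB_{i;a}$, and
$\pi_{i;a} : \bB_{i;0} \to \bB_{i;a}$ is bijective.
\end{enumerate}
The Kashiwara operators on such a basis are
$\pi_{i;a+1}\pi_{i;a}\iv : \bB_{i;a} \to \bB_{i;a+1}$ and their inverses, the latter
extended by zero on $\bB_{i;0}$. The {\it canonical signed basis} is the set
$\wt\bB$ of bar-invariant $x \in \AU$ with $(x,x) \equiv 1$.

\section{Left and right Kashiwara operators}

\para{2.1.}
The operators $\te_k^*, \tf_k^*$ are built from $r_k$ and right multiplication by
$f_k$, just as $\te_i, \tf_i$ are built from ${}_ir$ and left multiplication by $f_i$.
In this section we compare the two kinds of operators. No basis of $\Um$ is
involved. We begin with the case $i \ne k$.

\begin{lem} %% 2.2
If $i \ne k$, then $\te_i, \tf_i$ commute with $\te_k^*, \tf_k^*$.
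If moreover $(\a_i,\a_k) = 0$, they also commute with $\te_k, \tf_k$.
\end{lem}

\begin{proof}
A linear map which commutes with ${}_ir$ and with left multiplication by $f_i$
preserves $\Um[i]$, and so commutes with $\te_i, \tf_i$. By (1.2.1), right
multiplication by $f_k$ is such a map. Taking adjoints, so is $r_k$.
Thus $\te_i, \tf_i$ commute with these two maps. By the mirror image of the first
remark, they commute with $\te_k^*, \tf_k^*$. If $(\a_i,\a_k) = 0$, then
$f_if_k = f_kf_i$, and the same argument applies to left multiplication by $f_k$
and to ${}_kr$.
\end{proof}

For $i = k$ we need the following consequence of the Serre relations.

\begin{lem} %% 2.3
If $\lp h_i,\nu\rp = -m < 0$, then
$\AU_{\nu} \subset {}_{\BA}(f_i^m\Um) + {}_{\BA}(\Um f_i)$.
\end{lem}

\begin{proof}
Regard $\Um$ as the Verma module of highest weight $0$ over the full quantized
enveloping algebra. Every $e_j$ kills the vector $f_i$, so $M = \Um/\Um f_i$ is a
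module. The Serre relations give $f_i^tf_j \in \Um f_i^{t+a_{ij}}$ for $j \ne i$ and
$t \ge -a_{ij}$. Hence $f_i$ is locally nilpotent on $M$.
Grade $M$ by $\lp h_i,\weit\,\cdot\,\rp$. For $y$ of degree $n$ we have
([L2, 3.1.9, 23.1.3])
\begin{align*}
\tag{2.3.1}
e_i^{(s)}f_i^{(t)}y &= \sum_{0 \le u \le s,t}
   \begin{bmatrix} n+s-t \\ u \end{bmatrix}_i f_i^{(t-u)}e_i^{(s-u)}y, \\
\tag{2.3.2}
f_i^{(s)}e_i^{(t)}y &= \sum_{0 \le u \le s,t}
   \begin{bmatrix} -n+s-t \\ u \end{bmatrix}_i e_i^{(t-u)}f_i^{(s-u)}y,
\end{align*}
where the Gaussian binomial coefficients lie in $\BA$.
Let $N = \bigoplus_nN_n$ be the image of $\AU$ in $M$, and put
$N' = \sum_{t \ge 0}\sum_{n \ge m}f_i^{(t)}N_n$. By (2.3.1), and since $e_i$ commutes
with $f_j$ for $j \ne i$, both $N$ and $N'$ are stable under all
$e_i^{(s)}, f_i^{(s)}$. The quotient $N/N'$ vanishes in degrees $\ge m$.

Suppose that $y \in N/N'$ is non-zero of degree $-m$. Take the largest $t$ with
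$z = f_i^{(t)}y \ne 0$. Then $z$ has degree $-s$ with $s \ge m$, and
$f_i^{(u)}z = 0$ for $u > 0$. By (2.3.2), $z = f_i^{(s)}e_i^{(s)}z$. But $e_i^{(s)}z$
has degree $s \ge m$, so it is zero, a contradiction. Therefore
$N_{-m} = N'_{-m} = \sum_{t \ge m}f_i^{(t)}N_{2t-m}$. So any $x \in \AU_{\nu}$ differs
from an element of ${}_{\BA}(f_i^m\Um)$ by an element of $\Um f_i$, and this
difference lies in $\AU$.
\end{proof}

\para{2.4.}
Fix $i$, and put $K_i = \Ker{}_ir \cap \Ker r_i = (f_i\Um + \Um f_i)^{\perp}$.
Let $v \in K_i$ be homogeneous with $(v,v) \equiv 1$, and put
$n = \lp h_i,\weit v\rp$. Let $M(v)$ be the span of all $f_i^avf_i^c$.
Define $v_0 = v$ and
\begin{equation*}
\tag{2.4.1}
[c+1]_i\,v_{c+1} = v_cf_i - q_i^{n-2c}f_iv_c \qquad (c \ge 0).
\end{equation*}
By (1.2.1) and induction, $v_c \in \Um[i]$. We put
\[
u_{a,c} = u_{a,c}(v) = f_i^{(a)}v_c, \qquad w_{a,c} = w_{a,c}(v) = u_{a,c}(v^*)^*.
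\]
Both have weight $\weit v - (a+c)\a_i$. By definition,
$\tf_iu_{a,c} = u_{a+1,c}$ and $\te_iu_{a,c} = u_{a-1,c}$, where $u_{-1,c} = 0$.
The operators $\tf_i^*, \te_i^*$ act on the $w_{a,c}$ in the same way.

\begin{prop} %% 2.5
Under the notation of 2.4, we have $n \ge 0$. Each of the families $(u_{a,c})$ and
$(w_{a,c})$, where $a \ge 0$ and $0 \le c \le n$, is an almost orthonormal basis of
$M(v)$. For such $a, c$,
\begin{equation*}
\tag{2.5.1}
u_{a,c} \equiv w_{s,\,a+c-s}, \qquad\text{where } s = \max(c,\ a+2c-n).
\end{equation*}
\end{prop}

The proof is a short computation, which we give in Section 5.

\para{2.6.}
By the proposition and Lemma 1.6 (i), $\te_i$ and $\tf_i^*$ preserve
$\SL \cap M(v)$. Applying $\tf_i^*$ to (2.5.1), and using (2.5.1) once more, we obtain
\begin{equation*}
\tag{2.6.1}
\tf_i^*u_{a,c} \equiv
\begin{cases}
u_{a,c+1} &\quad\text{if } a + c < n, \\
u_{a+1,c} &\quad\text{if } a + c \ge n.
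\end{cases}
\end{equation*}

\section{Canonical bases}

\para{3.1.}
Let us call a basis $\bB_{\mu}$ of $\Um_{\mu}$ {\it good} if it is an almost
orthonormal $\BA$-basis of $\AU_{\mu}$, its elements are bar-invariant, and each
subspace $(f_i^a\Um)_{\mu}$ is spanned by a subset of it.

Suppose that $\bB_{\mu}$ is good. If $b \in \bB_{\mu}$ and $a = \ve_i(b)$, then
$b - b_{[i;a]}$ is the orthogonal projection of $b$ to $(f_i^{a+1}\Um)_{\mu}$.
So Lemma 1.6 (ii) gives
\begin{equation*}
\tag{3.1.1}
b \equiv b_{[i;a]}.
\end{equation*}
By the same lemma, the projections $x \mapsto x_{[i;a]}$ preserve $\SL_{\mu}$.
Hence by (1.4.2),
\begin{equation*}
\tag{3.1.2}
(\tf_ix,y) \equiv (x,\te_iy) \qquad\text{if } x \in \SL_{\mu} \text{ and } \te_iy \in \SL_{\mu}.
\end{equation*}

\begin{lem} %% 3.2
Let $\bB_{\mu}$ be good, and $\nu = \mu - \a_i$. For each $b \in \bB_{\mu}$ there is
a unique bar-invariant element
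\begin{equation*}
\tag{3.2.1}
F_ib \in \tf_i\Bigl(b + \sum_{b' \in \bB_{\mu},\ \ve_i(b') > \ve_i(b)}q\BZ[q]\,b'\Bigr).
\end{equation*}
The $F_ib$ are distinct and almost orthonormal, and $\ve_i(F_ib) = \ve_i(b) + 1$.
For $a \ge 1$, those with $\ve_i(F_ib) \ge a$ form an $\BA$-basis of
${}_{\BA}(f_i^a\Um)_{\nu}$.
\end{lem}

\begin{proof}
By 1.4, the $\tf_ib$ with $\ve_i(b) \ge a - 1$ form an $\BA$-basis of
${}_{\BA}(f_i^a\Um)_{\nu}$. By (3.1.2) they are almost orthonormal. These properties
pass to any family of the form (3.2.1).

We construct $F_ib$ by descending induction on $a = \ve_i(b)$. By (1.4.1),
$\ol{\tf_ib} - \tf_ib$ lies in ${}_{\BA}(f_i^{a+2}\Um)_{\nu}$. So it equals
$\sum c_{b'}F_ib'$, the sum being over $b'$ with $\ve_i(b') > a$, where
$c_{b'} \in \BA$ and $\ol{c_{b'}} = -c_{b'}$. Write $c_{b'} = d_{b'} - \ol{d_{b'}}$
with $d_{b'} \in q\BZ[q]$. Then $F_ib = \tf_ib + \sum d_{b'}F_ib'$ is as required.
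The difference of two solutions is a bar-invariant $q\BZ[q]$-linear combination of
the $F_ib'$, hence is zero.
\end{proof}

By (3.2.1) and (1.4.1), we have
\begin{equation*}
\tag{3.2.2}
F_ib \in [a]_i\iv f_ib + f_i^{a+1}\Um, \qquad\text{where } a = \ve_i(b) + 1.
\end{equation*}

\para{3.3.}
We define sets $\bB_{\nu}$ recursively by
\begin{equation*}
\tag{3.3.1}
\bB_0 = \{1\}, \qquad \bB_{\nu} = \bigcup_{i \in I}F_i\bB_{\nu+\a_i} \quad (\nu \ne 0),
\end{equation*}
with $\bB_{\mu} = \emptyset$ for $\mu \notin Q_-$. The recursion can be continued as
long as the sets obtained are good. If $\bB_{\nu}$ is good, then by Lemma 3.2 its
elements with $\ve_i > 0$ are exactly the $F_ib$. We put $E_i(F_ib) = b$, and
$E_ib = 0$ if $\ve_i(b) = 0$. If the bases are $*$-stable, $E_i^*$ and $F_i^*$ are
defined as well. All these operators send $0$ to $0$. Finally, put
\begin{equation*}
\tag{3.3.2}
\begin{aligned}
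J_i(b) &= \ve_i(b) + \ve_i^*(b) + \lp h_i,\weit b\rp, \\
T_{ik}b &=
\begin{cases}
b &\quad\text{if $i = k$ and $J_i(b) = 0$,} \\
F_k^*E_ib &\quad\text{otherwise.}
\end{cases}
\end{aligned}
\end{equation*}
Note that the definition of $T_{ik}b$ involves no weight of greater height than
$\weit b$.

\begin{prop} %% 3.4
For every $\nu \in Q_-$, the set $\bB_{\nu}$ is a good, $*$-stable basis of
$\Um_{\nu}$. For all $b \in \bB_{\nu}$ and $i,k \in I$, we have
\begin{equation*}
\tag{3.4.1}
E_iF_k^*b = T_{ik}b.
\end{equation*}
\end{prop}

\para{3.5.}
We prove the first assertion by induction on $|\nu|$. The second will be obtained
on the way. Fix $\nu \ne 0$. A weight $\mu$ with $|\mu| < |\nu|$, or an element of
$\bB_{\mu}$ for such a $\mu$, will be called {\it lower}. We assume that $\bB_{\mu}$
is good and $*$-stable for all lower $\mu$.

As maps between lower weight spaces, $\te_i$ and $\tf_i$ preserve $\SL$, and
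\begin{equation*}
\tag{3.5.1}
\tf_ib \equiv F_ib, \qquad \te_ib \equiv E_ib.
\end{equation*}
Indeed, this follows from (3.2.1), except for $\te_ib$ with $\ve_i(b) = 0$. In that
case $\te_i$ kills $b_{[i;0]}$, and by (3.1.1), $b - b_{[i;0]}$ is a $q\BA_0$-linear
combination of elements $F_ib'$. So $\te_ib \equiv 0$.
The same statements hold for the starred operators. Iterating (3.2.2), we also get
\begin{equation*}
\tag{3.5.2}
F_i^ab \in f_i^{(a)}b + f_i^{a+1}\Um \qquad\text{if } \ve_i(b) = 0,
\end{equation*}
whenever the weight of $F_i^ab$ has height at most $|\nu|$.

\begin{lem} %% 3.6
Let $\mu$ be lower, and $b \in \bB_{\mu}$.
\begin{enumerate}
\item
$\te_i\tf_k^*\SL_{\mu} \subset \SL$, and $\te_i\tf_k^*b \equiv T_{ik}b$.
In particular, (3.4.1) holds if $F_k^*b$ is lower.
\item
If $J_i(b) \ne 0$ and $E_ib \ne 0$, then $J_i(E_ib) \ne 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The last assertion of (i) follows from the preceding one by (3.5.1).
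If $i \ne k$, then $\te_i\tf_k^* = \tf_k^*\te_i$ by Lemma 2.2. The right hand side
passes only through lower weights, so (i) follows from (3.5.1).

Let $i = k$. We claim that $b \equiv u_{a,c}(v)$ for some $v$ as in 2.4 and some
$a \ge 0$, $0 \le c \le n$. If $\ve_i(b) = \ve_i^*(b) = 0$, then
$(f_i\Um + \Um f_i)_{\mu}$ is spanned by a subset of $\bB_{\mu} - \{b\}$.
By Lemma 1.6 (ii), the orthogonal projection $v$ of $b$ to $(K_i)_{\mu}$ satisfies
$b \equiv v = u_{0,0}$. Otherwise $b = F_ib'$ or $b = F_i^*b'$, and the claim follows
from the claim for $b'$, by (3.5.1) and (2.6.1).

The elements $u_{a,c}(v)$ so chosen, one for each $b \in \bB_{\mu}$, form an
$\BA_0$-basis of $\SL_{\mu}$. By 2.6, $\te_i\tf_i^*$ maps each of them into
$\SL_{\mu}$. Hence it preserves $\SL_{\mu}$.

Now $\ve_i(b)$ is the largest $t$ with $E_i^tb \ne 0$. So $b \equiv u_{a,c}$ and
(3.5.1) give $\ve_i(b) = a$. In the same way, (2.5.1) gives
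$\ve_i^*(b) = \max(c, a+2c-n)$. Since $\lp h_i,\mu\rp = n - 2(a+c)$, we find
\[
J_i(b) = \max(n - a - c,\ 0).
\]
As $E_ib \equiv u_{a-1,c}$, this proves (ii). If $J_i(b) = 0$, then (2.6.1) gives
$\te_i\tf_i^*b \equiv u_{a,c} \equiv b$. If $J_i(b) > 0$, it gives
$\te_i\tf_i^*b \equiv u_{a-1,c+1} \equiv \tf_i^*\te_ib \equiv F_i^*E_ib$.
This proves (i).
\end{proof}

Put $C_i = F_i\bB_{\nu+\a_i}$ and $C_k^* = F_k^*\bB_{\nu+\a_k} = *(C_k)$.
By Lemma 3.2, these are almost orthonormal $\BA$-bases of ${}_{\BA}(f_i\Um)_{\nu}$ and
of ${}_{\BA}(\Um f_k)_{\nu}$. The next lemma is the key step.

\begin{lem} %% 3.7
For any $i,k \in I$, the set $C_i \cup C_k^*$ is almost orthonormal.
\end{lem}

\begin{proof}
Let $b \in \bB_{\nu+\a_i}$ and $b' \in \bB_{\nu+\a_k}$. By (3.2.1), $F_ib = \tf_ix$
and $F_k^*b' = \tf_k^*x'$ with $x \equiv b$, $x' \equiv b'$. By Lemma 3.6 (i) and (3.1.2),
\begin{equation*}
\tag{3.7.1}
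(F_ib, F_k^*b') \equiv (x, \te_i\tf_k^*x') \equiv (b, T_{ik}b').
\end{equation*}
Hence the set
\[
C = C_k^* \cup \{F_ib \mid b \in \bB_{\nu+\a_i},\ b \notin T_{ik}\bB_{\nu+\a_k}\}
\]
is almost orthonormal. We show that every $F_ib$ lies in $C$, by descending induction
on $a = \ve_i(F_ib)$. We may assume that $b = T_{ik}b'$. First we prove
\begin{equation*}
\tag{3.7.2}
F_ib \in {}_{\BA}(f_i^{a+1}\Um) + {}_{\BA}(\Um f_k).
\end{equation*}

Suppose that $i = k$ and $J_i(b') = 0$. Then $b = b'$, and
$-\lp h_i,\nu\rp = \ve_i(b) + \ve_i^*(b) + 2 \ge a + 1$. So (3.7.2) follows from Lemma 2.3.
In the remaining case, $b = F_k^*E_ib'$. Put $b_0 = E_i^{a-1}b$, so that
$\ve_i(b_0) = 0$ and $F_ib = F_i^ab_0$. By Lemma 3.6 (i) and (ii), we can move the
operators $E_i$ past $F_k^*$ one at a time, and get $b_0 = F_k^*E_i^ab'$. Hence
$f_i^{(a)}b_0 \in {}_{\BA}(\Um f_k)$, and (3.7.2) follows from (3.5.2).

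By (3.7.2), Lemma 3.2 and the induction on $a$, the element $F_ib$ is an $\BA$-linear
combination of $C$. So $F_ib \in \pm C$ by Lemma 1.6 (iii). Since
$(F_ib,F_k^*b') \equiv 1$ by (3.7.1), we conclude that $F_ib = F_k^*b' \in C$.
\end{proof}

\para{3.8.}
We now finish the proof of Proposition 3.4. Let $x = F_ib \in C_i$, and $a = \ve_i(x)$.
There is $k$ with $f_ib \in \Um f_k$. Indeed, if $b = 1$ we take $k = i$, and otherwise
$b^* \in f_k\Um$ for some $k$ by (3.3.1). By (3.2.2), $x$ lies in the span of $C_k^*$
and of the elements of $C_i$ with $\ve_i > a$. But $C_i \cup C_k^*$ is linearly
independent by Lemma 3.7. Therefore $x \in C_k^*$.

This shows that $\bB_{\nu} \subset *(\bB_{\nu})$, so $\bB_{\nu}$ is $*$-stable.
It also shows that any two elements of $\bB_{\nu}$ lie together in some
$C_j \cup C_k^*$. So $\bB_{\nu}$ is almost orthonormal by Lemma 3.7, and in particular
linearly independent. Every monomial of weight $\nu$ in the divided powers lies in some
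${}_{\BA}(f_i\Um)$, so $\bB_{\nu}$ spans $\AU_{\nu}$ over $\BA$. By Lemma 3.2 it is good.
This completes the induction. It follows that (3.5.1), (3.5.2) and Lemma 3.6 hold in all
weights, and so does (3.4.1). Proposition 3.4 is proved.

\begin{thm} %% 3.9
For any Cartan datum $X$, the set $\bB = \bigsqcup_{\nu}\bB_{\nu}$ is the unique canonical
basis of $\Um$. Its Kashiwara operators are $F_i$ and $E_i$. Moreover,
$*(\bB) = \bB$ and $\wt\bB = \bB \sqcup -\bB$.
\end{thm}

\begin{proof}
(C1)--(C4) and $*(\bB) = \bB$ follow from Proposition 3.4 and Lemma 1.6 (i).
(C5) follows from (3.1.1), since $b_{[i;a]} \in \AU$ by Lemma 1.3. (C6) is clear from
(3.3.1). The elements of $\bB_{i;a}$ are linearly independent modulo $f_i^{a+1}\Um$, and
$F_i^a : \bB_{i;0} \to \bB_{i;a}$ is bijective. So (3.5.2) gives (C7), with
$\pi_{i;a} = F_i^a$. Lemma 1.6 (iii) gives $\wt\bB = \bB \sqcup -\bB$.

Let $\bB'$ be another canonical basis. We show by induction on $|\nu|$ that each
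$x \in \bB'$ of weight $\nu \ne 0$ lies in $\bB_{\nu}$, so that the two bases agree in
weight $\nu$. By (C6) and (C7), $x \in f_i^{(a)}b + f_i^{a+1}\Um$ for some $i$, $a > 0$
and $b \in \bB'_{i;0}$. By induction $b \in \bB_{i;0}$, so $F_i^ab$ has coefficient 1
in $x$. Since $x \in \wt\bB = \pm\bB$, we get $x = F_i^ab$.
\end{proof}

\section{The diagram automorphism}

\para{4.1.}
Let $\s$ be an admissible diagram automorphism of $X$. This is a permutation of $I$
which preserves the numbers $(\a_i,\a_j)$, such that $(\a_i,\a_j) = 0$ for distinct $i,j$
in one orbit. Let $\ul I$ be the set of orbits. The induced Cartan datum $\ul X$ has simple
roots $\a_{\eta} = \sum_{i \in \eta}\a_i$ $(\eta \in \ul I)$, with the form restricted from
$Q$. Its root lattice is $Q^{\s}$, and
\begin{equation*}
\tag{4.1.1}
\lp h_{\eta},\nu\rp = \lp h_i,\nu\rp \qquad (i \in \eta,\ \nu \in Q^{\s}).
\end{equation*}
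Objects attached to $\ul X$ are underlined.

The algebra automorphism $\s : f_i \mapsto f_{\s(i)}$ of $\Um$ commutes with the bar
involution and with $*$, and it conjugates $\tf_i$ to $\tf_{\s(i)}$. By (3.2.1) and (3.3.1),
it permutes $\bB$, and $\s F_i\s\iv = F_{\s(i)}$. Lemma 2.2 and (3.5.1) give the following.
\par\medskip\noindent
(4.1.2) \ If $i \ne j$ lie in one orbit, then each of $E_i, F_i, E_i^*, F_i^*$ commutes with
each of $E_j, F_j, E_j^*, F_j^*$ on $\bB \cup \{0\}$.
\par\medskip
Hence $\wt F_{\eta} = \prod_{i \in \eta}F_i$ and $\wt E_{\eta} = \prod_{i \in \eta}E_i$ are
well defined and commute with $\s$. Their restrictions to the fixed point set $\bB^{\s}$ are
the Kashiwara operators on $\bB^{\s}$.

\para{4.2.}
Consider a set $\CB$ with a map $\weit : \CB \to Q_-$, a weight preserving involution $*$,
and injections $F_i : \CB \to \CB$ which lower the weight by $\a_i$. Let $E_i$ be the inverse
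of $F_i$ on $F_i\CB$, and $0$ elsewhere. Let $\ve_i(b)$ be the largest $a$ with $E_i^ab \ne 0$.
Define the starred objects by means of $*$, and $J_i, T_{ik}$ by (3.3.2). We call $\CB$ an
{\it $X$-system} if
\begin{enumerate}
\item[(S1)] exactly one element has weight $0$, and every other element lies in some $F_i\CB$;
\item[(S2)] $E_iF_k^* = T_{ik}$ for all $i,k \in I$.
\end{enumerate}
By (3.3.1) and (3.4.1), $\bB$ is an $X$-system, and $\ul\bB$ is an $\ul X$-system.

\begin{lem} %% 4.3
The set $\bB^{\s}$, with $*$ and the maps $\wt F_{\eta}$, is an $\ul X$-system.
\end{lem}

\begin{proof}
By (4.1.2), $\wt E_{\eta}$ is the operator attached to $\wt F_{\eta}$ in 4.2.
Let $b \in \bB^{\s}$. The numbers $\ve_i(b), \ve_i^*(b)$ do not depend on $i \in \eta$.
For $j \ne i$ in $\eta$, the injection $F_j$ commutes with $E_i$, so it does not change $\ve_i$.
Neither does $E_j$, where it is non-zero. Hence $\wt E_{\eta}^ab \ne 0$ exactly when
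$a \le \ve_i(b)$. Thus $\ve_{\eta}(b) = \ve_i(b)$, which gives (S1). Likewise
$\ve_{\eta}^*(b) = \ve_i^*(b)$, and so $J_{\eta}(b) = J_i(b)$ by (4.1.1).

For two distinct orbits, (S2) is immediate from (3.4.1). For a single orbit $\eta$, we have
$\wt E_{\eta}\wt F_{\eta}^*b = \bigl(\prod_{i \in \eta}E_iF_i^*\bigr)b$ by (4.1.2).
Each factor in turn can be moved to the right end, where it acts on $b$. There, by (3.4.1),
it can be replaced by $1$ if $J_{\eta}(b) = 0$, and by $F_i^*E_i$ otherwise. The result is $b$
in the first case, and $\wt F_{\eta}^*\wt E_{\eta}b$ in the second.
\end{proof}

\begin{lem} %% 4.4
Let $\CB, \CB'$ be $X$-systems. There is a unique bijection $\xi : \CB \to \CB'$ which commutes
with all $E_i, F_i$. It preserves weights and commutes with $*$.
\end{lem}

\begin{proof}
The element of weight $0$ is the only one killed by all $E_i$, and it generates the system
under the $F_i$. This gives the uniqueness, and defines $\xi$ in height $0$.

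Suppose that $\xi$ is defined in heights $< N$, as a weight preserving bijection which commutes
with $*$ and all $E_i$. In these heights it then commutes with $F_i, F_i^*$ and preserves $J_i$,
so it commutes with $T_{ik}$. Let $x \in \CB$ have height $N$. By (S1) for $x^*$, we can write
$x = F_k^*b$. Put $\xi(x) = F_k^*\xi(b)$. By (S2), for every $i$,
\[
E_i\xi(x) = T_{ik}\xi(b) = \xi(T_{ik}b) = \xi(E_ix).
\]
Hence $\xi(x) = F_i\xi(E_ix)$ whenever $E_ix \ne 0$. Such an $i$ exists, so $\xi(x)$ does not
depend on the choice of $k$ and $b$. We now have both $\xi F_k^* = F_k^*\xi$ and
$\xi F_i = F_i\xi$ on elements of height $N-1$. It follows that $\xi$ commutes with $*$ in
height $N$. Exchanging $\CB$ and $\CB'$, the same construction gives the inverse of $\xi$ in
height $N$.
\end{proof}

We arrive at the main theorem.

\begin{thm} %% 4.5
Let $X$ be a Cartan datum, $\s$ an admissible diagram automorphism of any order, and $\ul X$
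the induced Cartan datum. Let $\bB$ be the canonical basis of $\BU_q^-$.
\begin{enumerate}
\item
$\ul\BU_q^-$ has a canonical basis $\ul\bB$, and $*(\ul\bB) = \ul\bB$.
\item
There is a unique bijection $\xi : \bB^{\s} \isom \ul\bB$ such that
$\xi\wt F_{\eta} = \ul F_{\eta}\xi$ and $\xi\wt E_{\eta} = \ul E_{\eta}\xi$ for all
$\eta \in \ul I$. It preserves weights and commutes with $*$.
\item
The canonical signed basis of $\ul\BU_q^-$ is $\wt{\ul\bB} = \ul\bB \sqcup -\ul\bB$, and
$\xi(-b) = -\xi(b)$ extends $\xi$ to a bijection $\wt\bB^{\s} \isom \wt{\ul\bB}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) is Theorem 3.9 for $\ul X$. By Lemma 4.3, we can apply Lemma 4.4 to the $\ul X$-systems
$\bB^{\s}$ and $\ul\bB$, and this gives (ii). Theorem 3.9 also gives
$\wt{\ul\bB} = \ul\bB \sqcup -\ul\bB$ and $\wt\bB^{\s} = \bB^{\s} \sqcup -\bB^{\s}$, whence (iii).
\end{proof}

\remark{4.6.}
Take $X$ symmetric. By the uniqueness in Theorem 3.9, our $\bB$ is the basis from which [MSZ]
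starts. For $\s$ of odd order, Theorem 4.5 (i), (ii) give [MSZ, Thm.~4.27 (i)]. For $\s$ of even
order, [MSZ, Thm.~4.27 (ii)] asks for a basis which satisfies (C1)--(C6), and (C7) up to sign,
and for a bijection of signed bases compatible with the Kashiwara operators up to sign.
These are provided by $\ul\bB$ and by Theorem 4.5 (iii).

\section{The proof of Proposition 2.5}

\para{5.1.}
We use the notation of 2.4, and write $f = f_i$, $[a] = [a]_i$. Only Section 1 and Lemma 2.3 are
needed here. If $x$ is homogeneous and $l = \lp h_i,\weit x\rp$, the mirror image of (1.2.1) gives
\[
r_i(xf) = x + q_i^{-2}r_i(x)f, \qquad r_i(fx) = q_i^lx + fr_i(x).
\]
Apply $r_i$ to (2.4.1). By induction we find $r_i(v_c) = \gamma_cv_{c-1}$ for $c \ge 1$, where
$[c+1]\gamma_{c+1} = 1 - q_i^{2(n-2c)} + q_i^{-2}[c]\gamma_c$ for $c \ge 0$, the last term being
absent for $c = 0$. The solution is
\begin{equation*}
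\tag{5.1.1}
\gamma_c = q_i^{1-c}(1 - q_i^{2(n-c+1)}).
\end{equation*}

By Lemma 2.3 and the non-degeneracy of the form, $(K_i)_{\mu} = 0$ if $\lp h_i,\mu\rp < 0$.
Hence $n \ge 0$. By (5.1.1), $v_{n+1} \in K_i$, and $\lp h_i,\weit v_{n+1}\rp = -n-2$.
Hence $v_{n+1} = 0$.

Since $v_c \perp f\Um$, we have $[c](v_c,v_c) = (v_{c-1}f,v_c)$. So (1.2.2) and (5.1.1) give
\[
(v_c,v_c) = \frac{1 - q_i^{2(n-c+1)}}{1 - q_i^{2c}}\,(v_{c-1},v_{c-1}),
\]
and $(v_c,v_c) \equiv 1$ for $0 \le c \le n$. By Lemma 1.3 and a comparison of weights, the
$u_{a,c}$ with $0 \le c \le n$ are pairwise orthogonal, and $(u_{a,c},u_{a,c}) \equiv 1$.
By (2.4.1),
\begin{equation*}
\tag{5.1.2}
u_{a,c}f = [c+1]u_{a,c+1} + q_i^{n-2c}[a+1]u_{a+1,c}, \qquad\text{with } u_{a,n+1} = 0.
\end{equation*}
Thus their span is stable under both multiplications by $f$, and it equals $M(v)$.
Applying this to $v^*$, we see that the $w_{a,c}$ with $0 \le c \le n$ are also pairwise orthogonal
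and form an almost orthonormal basis of $M(v)$.

\para{5.2.}
It remains to prove (2.5.1). We argue by induction on $m = a + c$, for all $v$ at once. The case
$m = 0$ is trivial. Assume (2.5.1) for $m$, so that $u_{a,c} \equiv w_{s,t}$, where $a + c = s + t = m$
and $s = \max(c, a+2c-n)$. Expand $u_{a,c}$ in the basis $(w_{s',t'})$. The coefficient of $w_{s,t}$ is
$\equiv 1$. We have $w_{s',t'}f = [s'+1]w_{s'+1,t'}$, which is orthogonal to $w_{s+1,t}$ unless
$(s',t') = (s,t)$. Since $q_i^s[s+1] \equiv 1$, it follows that
\begin{equation*}
\tag{5.2.1}
(q_i^su_{a,c}f,\ w_{s+1,t}) \equiv 1.
\end{equation*}
On the other hand, the two coefficients in (5.1.2) are $q_i^{-c}$ and $q_i^{-(a+2c-n)}$, up to factors
$\equiv 1$. Since $(a+2c-n) - c = m - n$, we have
\begin{equation*}
\tag{5.2.2}
q_i^su_{a,c}f \equiv
\begin{cases}
u_{a,c+1} &\quad\text{if } m < n, \\
u_{a,c+1} + u_{a+1,c} &\quad\text{if } m = n, \\
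u_{a+1,c} &\quad\text{if } m > n.
\end{cases}
\end{equation*}
We combine (5.2.1) and (5.2.2), noting that $(x,x) \equiv (y,y) \equiv (x,y) \equiv 1$ implies $x \equiv y$.

If $m < n$, we get $u_{a,c+1} \equiv w_{c+1,a}$. This is (2.5.1) for $m+1$, except for the relation
$u_{m+1,0} \equiv w_{0,m+1}$. That relation is obtained by applying $*$ to
$w_{m+1,0}(v^*) \equiv u_{0,m+1}(v^*)$, which has just been proved.

If $m > n$, we get $u_{a+1,c} \equiv w_{s+1,t}$. The same holds for $m = n$, by induction on $a$.
Indeed, here $w_{s+1,t} = w_{c+1,a}$, and the extra term $u_{a,c+1}$ is zero if $a = 0$. If $a > 0$,
it is $\equiv w_{c+2,a-1}$ by the case $a - 1$, so it does not contribute to (5.2.1).
For $m \ge n$, every basis element $u_{a',c}$ with $a' + c = m + 1$ has $a' \ge 1$. So (2.5.1) holds
for $m + 1$ in these cases too. Proposition 2.5 is proved.

\end{document}
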